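\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem*{keyproposition}{Key Proposition}
\theoremstyle{definition}\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\CC}{\mathbb C}\newcommand{\ZZ}{\mathbb Z}
\newcommand{\OO}{\mathcal O}\newcommand{\VV}{\mathcal V}
\newcommand{\pp}{\mathfrak p}\newcommand{\fA}{\mathfrak A}\newcommand{\fE}{\mathfrak E}
\newcommand{\ser}{[[\mathbf x,\mathbf y]]}
\DeclareMathOperator{\Aut}{Aut}\DeclareMathOperator{\Auteq}{Auteq}
\DeclareMathOperator{\Pic}{Pic}\DeclareMathOperator{\DPic}{DPic}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\RHom}{RHom}
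\DeclareMathOperator{\End}{End}\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}\DeclareMathOperator{\Br}{Br}

\title{Autoequivalences of derived categories for products of $A_n$-singularities and abelian symplectic quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
For every finite abelian group $G\subset\mathrm{Sp}(2d,\CC)$, we determine the group of autoequivalences of the derived category of $[\CC^{2d}/G]$ supported at the origin. This covers all products of minimal resolutions of $A_n$-singularities and extends a theorem of Ishii and Uehara from surfaces to every dimension. We deduce generators for minimal varieties of general type whose canonical models have such product singularities.
\end{abstract}

\section{Introduction}

Write $D(V)$ for the bounded derived category of coherent sheaves on a smooth complex projective variety $V$. Its group of autoequivalences $\Auteq D(V)$ contains $A(V)=(\Pic V\rtimes\Aut V)\times\ZZ$, and the two coincide if $K_V$ or $-K_V$ is ample \cite{BO}. Crepant contractions give further autoequivalences, the first examples being the spherical twists of Seidel and Thomas \cite{ST}.

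Ishii and Uehara \cite{IU} treated the minimal resolution $X$ of a complete $A_n$-singularity on a surface, with exceptional set $Z$. For the category of complexes supported on $Z$ they proved
\begin{equation}\label{IU}
\begin{aligned}
\Auteq D_Z(X)&=\Auteq^{\mathrm{FM}}D_Z(X)\ltimes N,\\
\Auteq^{\mathrm{FM}}D_Z(X)&=(\langle B,\Pic X\rangle\rtimes\Aut X)\times\ZZ.
\end{aligned}
\end{equation}
Here FM stands for Fourier--Mukai transforms, $B$ is generated by spherical twists, and $N$ consists of the autoequivalences fixing every object up to isomorphism. With Ueda they showed that $B$ is the Artin group of type $\tilde A_n$ \cite{IUU}.

This work has been carried over to toric, elliptic and stacky surfaces \cite{BP,Ue,IO}. There are related classifications for null categories of Kleinian singularities and threefold flops \cite{BDL,HW}, for a single flopping curve \cite{Sh}, and for nodal curves \cite{Op}. In all of these, the geometry is that of a configuration of curves. In higher dimension many braid group actions have been constructed \cite{Sz,BR,HS}, but these constructions give no upper bound for the group.

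\begin{problem}
Determine all autoequivalences for crepant resolutions whose fibres have arbitrary dimension.
\end{problem}

The $A_n$-singularities are the two-dimensional abelian symplectic quotient singularities. We solve the problem for this class in every dimension, using the quotient stack when no crepant resolution exists. Put
\[
A=\CC[[t_1,\dots,t_r]]\ser,\qquad (\mathbf x,\mathbf y)=(x_1,y_1,\dots,x_d,y_d),\quad d\ge1,\ r\ge0.
\]
Let a finite abelian group $G$ act faithfully on $A$, by a character $\chi_i$ on $x_i$, by $\chi_i^{-1}$ on $y_i$, and trivially on the $t_j$. Every finite abelian subgroup of $\mathrm{Sp}(2d,\CC)$ has this form in suitable coordinates. Let $\hat G$ be the character group, and put
\[
R=A^G,\qquad Y=\Spec R,\qquad \Lambda=A\rtimes G.
\]
The bounded derived category $D(\Lambda)$ of finitely generated modules is that of the stack $[\Spec A/G]$. Let $D_0(\Lambda)$ be the subcategory of complexes with finite length cohomology. Its FM transforms are the autoequivalences induced by two-sided tilting complexes over $\Lambda$, and $N$ is defined as above.

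The group $G_i=\bigcap_{j\ne i}\ker\chi_j$ is cyclic. Let $m_i$ be its order. If $m_i\ge2$, each character $\rho$ of $G_i$ gives an idempotent $e_\rho\in\CC[G_i]$ and a \emph{twist functor}
\[
T_{i,\rho}=\RHom_\Lambda(I_{i,\rho},-),\qquad I_{i,\rho}=\Lambda(1-e_\rho)\Lambda.
\]
Let $B$ be the group they generate. Let $\Br_m$ be the Artin group of type $\tilde A_{m-1}$, which is trivial for $m=1$ and free of rank two for $m=2$.

\begin{theorem}\label{main}
We have
\begin{align*}
\Auteq D_0(\Lambda)&=\Auteq^{\mathrm{FM}}D_0(\Lambda)\ltimes N,\\
\Auteq^{\mathrm{FM}}D_0(\Lambda)&=\bigl((B\rtimes\hat G)\rtimes\Aut Y\bigr)\times\ZZ,
\end{align*}
and $B\cong\Br_{m_1}\times\dots\times\Br_{m_d}$.
\end{theorem}

When $G=\prod_iG_i$, the germ $Y$ is a product of $A_{m_i-1}$-singularities and a smooth germ. We then say that $Y$ is \emph{of product type}. The product of the minimal resolutions gives a crepant resolution $X\to Y$, whose closed fibre $Z$ is a product of chains of rational curves. The McKay correspondence identifies $D_Z(X)$ with $D_0(\Lambda)$.

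\begin{corollary}\label{product}
The equalities \eqref{IU} hold for every singularity of product type. The group $B$ is the direct product of the affine braid groups of the factors.
\end{corollary}

The smooth factor can be replaced by an essentially arbitrary one. Let $R'$ be a complete noetherian local domain over $\CC$ with residue field $\CC$, and let $\Gamma$ be an $R'$-order in a central simple algebra over the fraction field. For instance, $\Gamma$ may be the skew group ring of any finite linear group, or any non-commutative crepant resolution. Put
\begin{equation}\label{general}
\Lambda=\Gamma\ser\rtimes G,\qquad R=R'\ser^G,
\end{equation}
where $G$ acts trivially on $\Gamma$, and define $B$ as before. Write $\DPic(\Lambda)$ for the group of two-sided tilting complexes, and $\DPic_R(\Lambda)$ for the subgroup whose action on the centre fixes $R$.

\begin{theorem}\label{split}
In the situation \eqref{general}, the group $\DPic_R(\Lambda)$ is generated by $B$, by $\DPic_{R'}(\Gamma)$ and by the $R$-linear Morita autoequivalences of $\Lambda$.
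\end{theorem}

Our last result is global. It applies, for example, to products of minimal surfaces of general type whose canonical models have $A_n$-singularities. For one such surface it is contained in \cite[Theorem 1.5]{IU}.

\begin{theorem}\label{global}
Let $f:V\to W$ be a projective crepant resolution of a normal projective variety with $K_W$ or $-K_W$ ample. Assume that the completed local rings of $W$ at closed points are of product type. For each $f$-exceptional prime divisor $D$ there is a contraction $V\to V_D$ over $W$ with exceptional locus $D$, and the kernel $\OO_{V\times_{V_D}V}$ defines an autoequivalence $T_D$. We have
\[
\Auteq D(V)=\langle\,T_D,\ A(V)\mid D\text{ an exceptional prime divisor}\,\rangle.
\]
\end{theorem}

\begin{remark}
These theorems rest on the fact that autoequivalences are detected in codimension two. This fails in general if either hypothesis on $G$ is dropped. For $\ZZ/3$ acting by scalars on $\CC^3$ the simple modules are spherical. For the symmetric group $S_3\subset\mathrm{Sp}(4,\CC)$ the trivial simple module is a $\mathbb P^2$-object \cite{HT}. In both cases the associated twist is non-trivial and is the identity away from the origin.

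We expect a product formula for arbitrary products of Kleinian singularities, but we do not prove it. Theorem \ref{split} reduces the question to a surface when at most one factor has type $D$ or $E$.
\end{remark}

The main point is the following statement about a single pair of variables. Let $\Omega$ be a module-finite algebra over a complete noetherian local $\CC$-algebra $S$ with residue field $\CC$. Let $G$ act compatibly on $S$ and $\Omega$, and on variables $x,y$ by characters $\chi,\chi^{-1}$.

\begin{keyproposition}
Let $E$ be a non-zero perfect complex over $\Omega[[x,y]]\rtimes G$. Assume that
\begin{itemize}
\item[(a)] $\Ext^1(E,E)=\Ext^2(E,E)=0$;
\item[(b)] for $v=x^{|G|}$ and for $v=y^{|G|}$, the ring $(\End(E)/(xy))[1/v]$ has no idempotents other than $0$ and $1$.
\end{itemize}
Then there are a perfect complex $M$ over $\Omega\rtimes G$ and integers $a_j,n_j$ such that the derived restriction of $E$ satisfies
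\[
E|_{x=y=0}\cong\bigoplus_{j=1}^{\ell}M\otimes\chi^{a_j}[n_j],\qquad |n_{j+1}-n_j|=1.
\]
If $\ell=1$, then $E\cong(E|_{x=y=0})[[x,y]]$.
\end{keyproposition}

\paragraph{Strategy for the proof of Key Proposition.}
We restrict $E$ to the node $xy=0$. To a decomposition of the fibre at the origin that is compatible with both branches, we attach a graph. Its edges are the summands of the fibre, and its vertices are the summands on the branches. A cycle would allow a non-trivial regluing of the branches, so (a) forces the graph of a finest decomposition to be a forest. By (b) it has at most two leaves. Hence it is a path, and consecutive edges carry the same complex up to twist and shift.

For $\Omega=\CC$ the paths are string complexes, as classified by Burban and Drozd \cite{BD}. No such classification is available for general $\Omega$. The passage from rigidity to a tree is in the spirit of covering theory and of Ringel's theorem on exceptional modules \cite{Rin}.

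\paragraph{Construction of this article.}
In \S\ref{sec:main} we deduce the theorems from Key Proposition and from the facts on twist functors collected in \S\ref{sec:twist}. These facts include the two-dimensional results of \cite{IU,IUU}, which we use and do not reprove. Key Proposition is proved in \S\ref{sec:key}. Sections \ref{sec:twist} and \ref{sec:key} do not depend on \S\ref{sec:main}.

\paragraph{Notation and Convention.}
Autoequivalences are exact and $\CC$-linear. A \emph{shifted projective} is a complex $P[n]$ with $P$ a finitely generated projective module. Unless stated otherwise, $\Lambda$ and $R$ are as in \eqref{general}; Theorem \ref{main} concerns the case $\Gamma=R'=\CC[[t_1,\dots,t_r]]$. We put $\pp_i=R\cap(x_i,y_i)$.

We use the following theorem of Rickard and Keller \cite{Ric,Ke}. If $T$ is a tilting complex over $\Lambda$, then every $\CC$-algebra isomorphism $\End(\Lambda)\cong\End(T)$ is induced by some $\Psi\in\DPic(\Lambda)$ with $\Psi(\Lambda)\cong T$.

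\section{Main results}\label{sec:main}

\subsection{Detection in codimension two}

\begin{proposition}\label{hartogs}
Let $E$ be a perfect complex over $\Lambda$ with $\Ext^j(E,E)=0$ for $j>0$. Suppose that $\End(E)\cong L\ser^G$ as $R$-algebras, where $L$ is a local ring, finite and torsion-free over $R'$. Suppose also that each $E_{\pp_i}$ is a shifted projective. Then
\[
E\cong(\chi\otimes E')\ser
\]
for some $\chi\in\hat G$ and some perfect complex $E'$ over $\Gamma$. If $\Gamma=R'$, then $E$ is a shifted projective.
\end{proposition}

\begin{proof}
Fix $i$. Let $\Omega$ and $L'$ be the power series rings over $\Gamma$ and $L$ in the variables other than $x_i,y_i$. We check (b) of Key Proposition for $(x,y)=(x_i,y_i)$. The two rings in question embed in $L'((x))$ and $L'((y))$. Let $J$ be the radical of $L'$. An idempotent $e$ of $L'((x))$ maps to $0$ or $1$ in $\CC((x))$, and we may assume that it maps to $0$. Then $e=e^n$ has coefficients in $J^n$ for all $n$, so $e=0$.

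Thus Key Proposition applies. The localization of $E|_{x_i=y_i=0}$ at $\pp_i$ is non-zero by Nakayama's lemma, and has cohomology in a single degree. Therefore $\ell=1$, and $E$ is pulled back from its restriction to $x_i=y_i=0$.

This holds for every $i$, so $E$ is pulled back from its restriction to $\mathbf x=\mathbf y=0$. That restriction is an indecomposable complex over $\Gamma[G]$, hence of the form $\chi\otimes E'$.

Let $\Gamma=R'$, and take $E'$ minimal with extreme terms in degrees $a\le b$. A map $E'^a\to E'^b$ which is non-zero modulo the maximal ideal gives a non-zero class in $\Ext^{b-a}(E',E')$. Hence $a=b$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

\paragraph{The group $B$.}
Let $w$ be a word in the $T_{i,\rho}^{\pm1}$, and let $w_i\in\Br_{m_i}$ be obtained by keeping only the letters with first index $i$. If $w=1$ in $B$, then all $w_i$ are trivial by \eqref{restrict} and Lemma \ref{surface-tilting}.

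Conversely, suppose that all $w_i$ are trivial. Then $w(\Lambda)$ is projective at each $\pp_i$. Its summands $w(A\otimes\chi)$ have endomorphism ring $R$, so they are shifted projectives by Proposition \ref{hartogs}. The shifts agree, as one sees at $\pp_1$. Lemma \ref{correct}(ii) gives $w=1$. Hence $B\cong\prod\Br_{m_i}$ inside $\DPic(\Lambda)$.

\paragraph{The group $\DPic(\Lambda)$.}
The action on the centre gives a homomorphism $\DPic(\Lambda)\to\Aut Y$. By purity, $\Spec A$ restricts to the universal \'etale cover of $Y_{\mathrm{reg}}$. So an automorphism of $Y$ lifts, uniquely up to $G$, to an automorphism of $A$ normalizing $G$. This splits the homomorphism.

Let $\Phi$ lie in the kernel. Choose $\beta\in B$ by Lemma \ref{correct}(i), and apply Proposition \ref{hartogs} to each $\beta\Phi(A\otimes\chi)$. We find that $\beta\Phi$ is a shift of an $R$-linear Morita autoequivalence. Now $\Lambda=\End_R(A)$, and an invertible bimodule is reflexive. Hence such a Morita autoequivalence is determined by a line bundle on $Y_{\mathrm{reg}}$. Since $\Pic Y_{\mathrm{reg}}=\hat G$, it is the tensor product with a character.

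The ideals $I_{i,\rho}$ are exactly the primes of $\Lambda$ over the singular points of $Y$ of codimension two (see \S\ref{sec:higher}). Automorphisms of $\Lambda$ permute them, so $B$ is normal. With Lemma \ref{correct}(ii) we obtain
\[
\DPic(\Lambda)=\bigl((B\rtimes\hat G)\rtimes\Aut Y\bigr)\times\ZZ.
\]

\paragraph{Arbitrary autoequivalences.}
Let $\Phi\in\Auteq D_0(\Lambda)$. Choose a system of parameters $f_1,\dots,f_n$ of $R$, and put $R_k=R/(f_1^k,\dots,f_n^k)$ and $\Lambda_k=\Lambda\otimes_RR_k$. In the derived category of all $\Lambda$-modules, set
\[
T=\operatorname{holim}_k\Phi(\Lambda_k).
\]
This complex is derived complete. It is bounded because there are only finitely many simple modules. Morphism spaces in $D_0(\Lambda)$ are finite-dimensional, so for $M\in D_0(\Lambda)$ we have natural isomorphisms
\[
\Hom(\Phi M,T)\cong\varprojlim\Hom(M,\Lambda_k)\cong\Hom(M,\Lambda).
\]
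In particular $\RHom(\Lambda_1,T)$ has finite-dimensional cohomology. It is a shift of the Koszul complex of $T$ on $f_1,\dots,f_n$, so $T\in D(\Lambda)$ by the derived Nakayama lemma. Serre duality now gives a natural isomorphism
\begin{equation}\label{represent}
\Hom(T,\Phi M)\cong\Hom(\Lambda,M).
\end{equation}
Consequently $\Hom(T,T[j])=\varprojlim H^j(\Lambda_k)=0$ for $j\ne0$.

For any $P\in D(\Lambda)$, the functor $\Hom(P,-)$ on $D_0(\Lambda)$ equals $\varinjlim\Hom(P\otimes^{\mathbf L}_RR_k,-)$. Its endomorphisms are therefore given by $\varprojlim\Hom(P,P\otimes^{\mathbf L}_RR_k)=\End(P)$. Thus \eqref{represent} induces $\End(T)\cong\End(\Lambda)$.

This ring has finite global dimension, so the thick subcategory generated by $T$ is right admissible. If $\RHom(T,P)=0$, then \eqref{represent} gives $P\otimes^{\mathbf L}_RR_1=0$, and so $P=0$. Hence $T$ is a tilting complex.

Take $\Psi\in\DPic(\Lambda)$ inducing our isomorphism of rings. By \eqref{represent}, $\Psi^{-1}\Phi$ restricts to the identity on the category of finite length modules, whose bounded derived category is $D_0(\Lambda)$. An autoequivalence of a bounded derived category that restricts to the identity on the heart fixes all objects \cite[Proposition 3.7]{CY}. Therefore $\Psi^{-1}\Phi\in N$.

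\paragraph{The intersection with $N$.}
Suppose that $\Psi\in\DPic(\Lambda)$ fixes all objects of $D_0(\Lambda)$. Then it is a Morita autoequivalence, given by some $\chi\in\hat G$ and $\sigma\in\Aut Y$. The annihilator of $\Lambda/\mathfrak a\Lambda$ in $R$ is $\mathfrak a$. So $\sigma$ preserves all ideals of finite colength, and hence all ideals.

Let $f,g$ be a regular sequence in the maximal ideal, and put $h=f/g$. For $c\in\CC$ we have $\sigma(h)-h=\sigma(h-c)-(h-c)\in(h-c)R$. Thus $g(\sigma(h)-h)$ is divisible by all the $f-cg$. No two of these share a prime divisor, so $\sigma(h)=h$. Applying this also to $f^2,g$ gives $\sigma(f)=f$, so $\sigma=1$. Finally $\chi=1$, since $\Psi$ fixes the simple modules. Hence $\DPic(\Lambda)$ embeds in $\Auteq D_0(\Lambda)$ as a complement of $N$. \qed

\subsection{Proofs of Corollary \ref{product} and Theorem \ref{split}}

For $Y$ of product type, the McKay equivalence $D(X)\cong D(\Lambda)$ is the product of those for the factors \cite{KV,VdB}. It is $R$-linear. The modules $A\otimes\chi$ correspond to line bundles, and $A$ corresponds to $\OO_X$. Let $C_{ij}$ be the exceptional curves of the $i$-th factor, regarded as curves in $Z$. Their classes span the cone of curves of $Z$, and a line bundle can have arbitrary degrees on them.

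\begin{lemma}\label{geometry}
Let $Y$ be of product type.
\begin{itemize}
\item[(i)] $X$ is the only projective crepant resolution of $Y$.
\item[(ii)] Let $E\in D(X)$ satisfy $\RHom(E,E)=R$. If $E$ is a shifted line bundle over each $\Spec R_{\pp_i}$, then it is a shifted line bundle.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Another such resolution $X'$ is isomorphic to $X$ in codimension one. It is also isomorphic to $X$ over each $\Spec R_{\pp_i}$, where both are the minimal resolution. The transform of an ample divisor on $X'$ is thus positive on all $C_{ij}$, hence ample. It follows that $X'=X$.

(ii) After tensoring by a line bundle, $E$ has degree zero on the exceptional curves over every $\pp_i$. It is then a shift of $\OO$ over $\Spec R_{\pp_i}$, since the singularity is rational. Apply Proposition \ref{hartogs}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{product}]
Tensor products with line bundles are $R$-linear, so $\Pic X\subset B\rtimes\hat G$. The induced map to $\hat G=\Pic Y_{\mathrm{reg}}$ is restriction, which is surjective. Hence $\langle B,\Pic X\rangle=B\rtimes\hat G$. By Lemma \ref{geometry}(i), $\Aut X$ maps isomorphically onto $\Aut Y$. The assertion now follows from Theorem \ref{main}.
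\end{proof}

\begin{proof}[Proof of Theorem \ref{split}]
Let $\Phi\in\DPic_R(\Lambda)$. Choose $\beta$ by Lemma \ref{correct}(i), and put $T=\beta\Phi(\Lambda)$. The indecomposable projective $\Lambda$-modules are the $(\chi\otimes P)\ser$ with $P$ indecomposable projective over $\Gamma$. Their endomorphism rings are $\End(P)\ser^G$. Proposition \ref{hartogs} therefore gives
\[
T\cong\bigoplus_{\chi\in\hat G}(\chi\otimes T_\chi)\ser
\]
for perfect complexes $T_\chi$ over $\Gamma$.

The morphisms of degree $j$ between the summands for $\chi$ and $\psi$ are power series with coefficients in $\Hom(T_\chi,T_\psi[j])$, in the monomials of one fixed weight. Every weight occurs, because $G$ acts faithfully. So $\bigoplus_\chi T_\chi$ has no self-extensions in non-zero degrees. Each $T_\chi$ generates the perfect derived category of $\Gamma$, as one sees by restricting $T$ to $\mathbf x=\mathbf y=0$. Hence the $T_\chi$ are tilting complexes with the same additive closure.

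The ring $\End(T_\chi)$ is torsion-free over $R'$ and simple over the fraction field, so it is prime. Let $\mathfrak n\subset R$ be the ideal of series without constant term. The quotient of $\End(T)/\mathfrak n\End(T)$ by its largest nilpotent ideal is then $\prod_\chi\End(T_\chi)$. The same construction for $\End(\Lambda)$ gives $\prod_\chi\End(\Gamma)$. Thus $\End(T_1)\cong\End(\Gamma)$ as $R'$-algebras, and $T_1\cong\Phi'(\Gamma)$ for some $\Phi'\in\DPic_{R'}(\Gamma)$.

Extend $\Phi'$ to $\Lambda$ by taking power series termwise. Then $\Phi'(\Lambda)$ and $T$ have the same additive closure, so $\Phi'^{-1}\beta\Phi$ is a Morita autoequivalence.
\end{proof}

\subsection{Proof of Theorem \ref{global}}

By Lemma \ref{geometry}(i), $f$ becomes $X\to Y$ after completion at any closed point of $W$, and all automorphisms of $W$ lift to $V$.

Let $\eta$ be a generic point of the singular locus, and let $V_\eta$ be the base change of $V$ to the strict henselization at $\eta$. It is the minimal resolution of an $A_n$-singularity over a field isomorphic to $\CC$. The Galois group permutes the chain $C_1,\dots,C_n$ through a group $\Theta$ of order at most two. The orbits $J$ correspond to the exceptional prime divisors $D$ over $\eta$.

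\paragraph{The functors $T_D$.}
Inverting the Cartan matrices gives an exceptional $\mathbb Q$-divisor on $V$ which has degree $0$ on the curves of $J$, and degree $1$ on all the other exceptional curves of all the $V_\eta$. It is $f$-nef by the local description. The relative basepoint-free theorem gives the contraction $V\to V_D$.

After completion on $W$, this contraction is a product of partial contractions of the factors. By Lemma \ref{kernel}, $T_D$ is then a product of twist functors and their inverses. It therefore preserves all Ext groups between skyscraper sheaves, and it commutes with $\otimes\,\omega_V$. So it is an equivalence \cite[Propositions 7.1 and 7.11]{Hu}. On $V_\eta$ it induces the element $\Delta_J^{-1}$ of \S\ref{sec:fold}.

By Lemma \ref{fold}, every element of $\Br_{n+1}^{\Theta}$ is induced by a word in the $T_D$ and $\otimes\,\OO_V(D)$ with $D$ over $\eta$. Such a word acts trivially over the other generic points of the singular locus.

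\paragraph{Localizing an autoequivalence.}
Let $\Phi\in\Auteq D(V)$. By Orlov's theorem it has a kernel $\mathcal P$. There is a graded automorphism $\sigma$ of $\bigoplus_kH^0(V,\omega_V^k)$ such that $p_1^*s$ and $p_2^*\sigma(s)$ act in the same way on $\mathcal P$, under an isomorphism $\mathcal P\otimes p_1^*\omega_V^k\cong\mathcal P\otimes p_2^*\omega_V^k$ \cite[proof of Proposition 6.1]{Hu}. After composing $\Phi$ with an automorphism of $V$, we may assume that $\sigma$ induces the identity of $W$. Then $\mathcal P$ is supported on $V\times_WV$, and local functions on $W$ act on it in the same way through both projections.

For a separated \'etale map $U\to W$, the diagonal is open and closed in $U\times_WU$. The corresponding summand of the pull-back of $\mathcal P$ defines an $\OO(U)$-linear autoequivalence of $D(V\times_WU)$, functorially in $U$. In the limit we obtain an autoequivalence $\Phi_\eta$ of $D(V_\eta)$ which commutes with the Galois group.

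By Theorem \ref{surface}(iii), there is $\beta\in\Br_{n+1}$ such that $\beta\Phi_\eta$ sends skyscraper sheaves of closed points to skyscraper sheaves, up to a common shift. Every closed point occurs in the image, since these sheaves form a spanning class. Thus $\beta\Phi_\eta$ sends line bundles to shifted line bundles.

Two choices of $\beta$ differ by an element of $\Br_{n+1}\cap\Pic V_\eta$, which is the root lattice generated by the $\OO(C_j)$. Each coset of this lattice contains exactly one line bundle whose multidegree is zero or a standard basis vector. Requiring $\beta\Phi_\eta(\OO)$ to be a shift of such a bundle makes $\beta$ unique. The requirements are Galois invariant, so $\beta\in\Br_{n+1}^\Theta$.

\paragraph{Conclusion.}
Compose $\Phi$ with words realizing these elements $\beta$, one for each $\eta$. For any line bundle $L$ on $V$, the object $\Phi(L)$ is now a shifted line bundle over every $\eta$. Over an affine open set $U\subset W$ we have $\RHom(\Phi L,\Phi L)=\OO(U)$. Applying Lemma \ref{geometry}(ii) after completion at each closed point, we see that $\Phi(L)$ is a shifted line bundle.

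For a closed point $p\in V$, it follows that $\RHom(L,\Phi^{-1}\OO_p)$ is one-dimensional for all $L$. Taking $L^{-1}$ sufficiently ample shows that $\Phi^{-1}\OO_p$ is a shifted skyscraper sheaf. Hence $\Phi\in A(V)$ \cite[Corollaries 5.23 and 6.14]{Hu}. \qed

\section{Twist functors and the group $B$}\label{sec:twist}

\subsection{The surface case}

Let $k$ be a field isomorphic to $\CC$, let $m=n+1\ge2$, and put $\Pi_m=k[[x,y]]\rtimes\ZZ/m$. In this subsection and in \S\ref{sec:fold}, $X$ is the minimal resolution of the $A_n$-singularity over $k$, and $Z=C_1\cup\dots\cup C_n$. The simple $\Pi_m$-modules correspond to $S_0=\omega_Z[1]$ and $S_j=\OO_{C_j}(-1)$. Write $T_j$ for the spherical twist along $S_j$. The ideal $I_j=\Pi_m(1-e_j)\Pi_m$ is a two-sided tilting module, and $T_j\cong\RHom(I_j,-)$; see \cite{IR}.

\begin{theorem}[\cite{IU,IUU}]\label{surface}\leavevmode
\begin{itemize}
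\item[(i)] $T_0,\dots,T_n$ are the standard generators of a subgroup $\Br_m$ of $\Auteq D_Z(X)$.
\item[(ii)] The equalities \eqref{IU} hold. Moreover $\langle\Br_m,\Pic X\rangle=\Br_m\rtimes\ZZ/m$, where $\ZZ/m$ permutes the $S_j$ cyclically.
\item[(iii)] For each $\Phi\in\Auteq D_Z(X)$ there is $\beta\in\Br_m$ such that $\beta\Phi$ sends skyscraper sheaves to skyscraper sheaves, up to a common shift.
\item[(iv)] $T_{\OO_{C_j}(-2)}T_j\cong\otimes\,\OO_X(C_j)$, and these elements generate $\Br_m\cap\Pic X$.
\end{itemize}
\end{theorem}

Part (i) is proved in \cite[\S\S5--6]{IUU}. The rest is Theorem 1.3, Key Proposition and \S\S3.4--3.5 of \cite{IU}.

\begin{lemma}\label{surface-tilting}
Let $T$ be a tilting complex over $\Pi_m$ whose endomorphism ring is $k$-linearly Morita equivalent to $\End(\Pi_m)$. There is a unique $\beta\in\Br_m$ such that $\beta T$ is a shifted projective.
\end{lemma}

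\begin{proof}
There is an autoequivalence $\Phi$ such that $\Phi(\Pi_m)$ and $T$ have the same additive closure. By Theorem \ref{surface}(ii), some $\beta\Phi$ permutes the simple modules up to a common shift. Then $\beta T$ is a shifted projective. Uniqueness follows from Lemma \ref{correct}(ii) below with $d=1$, whose proof does not use the present lemma.
\end{proof}

\subsection{Twist functors in higher dimension}\label{sec:higher}

We first check that $T_{i,\rho}$ is an equivalence. The ring $\Lambda^\circ=\Gamma\ser\rtimes G_i$ is obtained from $\CC[[x_i,y_i]]\rtimes G_i$ by tensoring with a flat algebra over its centre. So $I^\circ=\Lambda^\circ(1-e_\rho)\Lambda^\circ$ is a two-sided tilting module. It is normalized by $G$, and
\[
I_{i,\rho}=\bigoplus_{g\in G/G_i}I^\circ g=\Lambda\otimes_{\Lambda^\circ}I^\circ.
\]
Thus $I_{i,\rho}$ is a perfect generator with $\RHom_\Lambda(I_{i,\rho},I_{i,\rho})=\bigoplus_g\Lambda^\circ g=\Lambda$, as required.

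The ideal $I_{i,\rho}$ contains $x_i$ and $y_i$. The quotients $\Lambda/I_{i,\rho}$ are the prime rings whose product is $\Lambda/(x_i,y_i)$. In particular the $I_{i,\rho}$ are the primes over $\pp_i$. The functors $T_{i,\rho}^{\pm1}$ are $R$-linear and commute with flat base change. They are canonically the identity away from the closure of $\pp_i$.

Let $\bar R_i$ be the completed strict henselization of $R_{\pp_i}$. Its residue field $k$ is algebraically closed, of characteristic zero and of cardinality $|\CC|$, so $k\cong\CC$. The inertia group of $(x_i,y_i)$ is $G_i$. Hence $R'\ser\otimes_R\bar R_i$ is a product of copies of $k[[x_i,y_i]]$ indexed by $G/G_i$. Since $\pp_i\cap R'=0$, the ring $\Gamma\otimes_{R'}\bar R_i$ is a matrix algebra. Therefore $\Lambda\otimes_R\bar R_i$ is a matrix algebra over $k[[x_i,y_i]]\rtimes G_i$.

Write $E^{(i)}$ for the complex over the latter ring that corresponds to $E\otimes_R\bar R_i$. By faithful flatness, $E^{(i)}$ is a shifted projective if and only if $E_{\pp_i}$ is. Moreover,
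\begin{equation}\label{restrict}
(T_{i,\rho}E)^{(i)}\cong T_\rho(E^{(i)}),\qquad (T_{j,\rho}E)^{(i)}\cong E^{(i)}\quad(j\ne i).
\end{equation}

\begin{lemma}\label{correct}\leavevmode
\begin{itemize}
\item[(i)] For $\Phi\in\DPic_R(\Lambda)$ there is $\beta\in B$ such that $\beta\Phi(\Lambda)$ is a shifted projective at every $\pp_i$.
\item[(ii)] If $\beta\in B$ and $\beta(\Lambda)$ is a shifted projective, then $\beta=1$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) If $m_i\ge2$, then Lemma \ref{surface-tilting} applies to $\Phi(\Lambda)^{(i)}$, because $\Phi$ is $R$-linear. Lift the resulting braid to a word in the $T_{i,\rho}^{\pm1}$. If $m_i=1$, then $\Phi(\Lambda)^{(i)}$ is a tilting complex over a commutative local ring, so it is already a shifted projective. By \eqref{restrict}, the product of the lifted words has the required property.

(ii) Let $U\subset\Spec R$ be the complement of the closures of the $\pp_i$. Over $U$ the functor $\beta$ is the identity. So the shift is zero, and the bimodule $\beta(\Lambda)$ agrees with $\Lambda$ over $U$. The sequence $x_i^{|G|},y_i^{|G|}$ is regular on projective modules, so a projective module equals its module of sections over $U$. Hence $\beta(\Lambda)\cong\Lambda$ as bimodules.
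\end{proof}

\subsection{Braids invariant under monodromy}\label{sec:fold}

This subsection is needed only for Theorem \ref{global}. Let $\iota$ be the involution $T_j\mapsto T_{-j}$ of $\Br_m$, with indices in $\ZZ/m$. For a proper subset $J\subset\ZZ/m$ with at most two elements, let $\Delta_J$ be the positive lift of the longest element of the Coxeter group $W_J$. Thus $\Delta_J$ is $T_j$, or a product $T_jT_k$ of commuting twists, or $T_jT_{j+1}T_j$. The next lemma is a surface analogue of Chen's description of the flop functor \cite{Ch}.

\begin{lemma}\label{kernel}
Suppose $0\notin J$, and let $X\to X_J$ contract the curves $C_j$ with $j\in J$. Then $\Delta_J^{-1}$ has kernel $\OO_{X\times_{X_J}X}$.
\end{lemma}

\begin{proof}
We may work with the toric model of $X$, and locally on $X_J$. So assume that $X_J$ is the affine $A_1$- or $A_2$-singularity. The formulas of \cite[\S3.4]{IU} show that $\Delta_J$ sends $\OO_Z$ to $\omega_Z[1]$, and sends the objects $\OO_{C_j}(-1)[1]$ to the objects $\OO_{C_j}(-1)$ in some order. For example, in type $A_2$,
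\[
\OO_Z\overset{T_1}\longmapsto\OO_{C_2}\overset{T_2}\longmapsto\OO_{C_2}(-2)[1]\overset{T_1}\longmapsto\omega_Z[1].
\]
Hence $\Delta_J^{-1}$ maps the heart ${}^0\mathrm{Per}$ of \cite{VdB} to ${}^{-1}\mathrm{Per}$. Let $\VV$ be the sum of the globally generated tautological line bundles, including $\OO$. Then $\VV^\vee$ is a projective generator of ${}^0\mathrm{Per}$. So $\VV'=\Delta_J^{-1}(\VV^\vee)$ is projective in ${}^{-1}\mathrm{Per}$, and is therefore a globally generated bundle. It agrees with $\VV^\vee$ off $Z$. The kernel of $\Delta_J^{-1}$ is $\mathcal K=\VV\boxtimes^{\mathbf L}_{\End\VV}\VV'$.

The fibres $\Delta_J^{-1}(\OO_p)$ of $\mathcal K$ lie in degrees $-1$ and $0$. Thus $\mathcal H^{-1}(\mathcal K)$ is torsion-free over the first factor. It vanishes generically, so it is zero and $\mathcal K$ is a sheaf.

Duality off $Z$ gives a pairing $\langle\ ,\ \rangle:H^0(\VV)\times H^0(\VV')\to\OO(X_J)$. In $\mathcal K$ we have $s\boxtimes t=\langle s,t\rangle(1\boxtimes1)$. So $1\boxtimes1$ defines a surjection $\OO_{X\times_{X_J}X}\to\mathcal K$. The map $s\boxtimes t\mapsto\langle s,t\rangle$ is its inverse. This map is well defined because $\langle-,t\rangle$ and $\langle s,-\rangle$ extend to morphisms $\VV\to\OO$ and $\VV'\to\OO$.
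\end{proof}

The fixed point method in the next proof follows Crisp \cite{Cr}. For even $m$, the fixed subgroup is also determined in \cite{Di}.

\begin{lemma}\label{fold}
Let $\Theta\subset\langle\iota\rangle$ be a subgroup. Then $\Br_m^\Theta$ is generated by $\otimes\,\OO_X(Z)$ and the $\Delta_J$, where $J$ runs over the $\Theta$-orbits in $\{1,\dots,n\}$.
\end{lemma}

\begin{proof}
We use Steinberg's theorem that the positive lift of a $\Theta$-invariant element of a finite Coxeter group is a product of elements $\Delta_J$ with $J$ an orbit.

We first show that $T_0$ and the $\Delta_J$ generate $\Br_m^\Theta$. This is clear unless $\Theta=\langle\iota\rangle$ and $m\ge3$. The universal cover of the Salvetti complex of $\Br_m$ is finite-dimensional and contractible \cite{Ok,Sa}. It has a cell $(b,K)$ for each $b\in\Br_m$ and $K\subsetneq\ZZ/m$. This cell is a Coxeter polytope with vertices $bT_w$, where $T_w$ is the positive lift of $w\in W_K$.

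The involution sends $(b,K)$ to $(\iota b,\iota K)$. So an invariant cell has $b$ as a fixed vertex, and its fixed vertices differ by words in $T_0$ and the $\Delta_J$. By Smith theory the fixed set is acyclic modulo $2$, hence connected. Any fixed vertex is therefore joined to $1$ by a chain of incident invariant cells, which proves the claim.

It remains to express $T_0$. If a line bundle $L$ has degree one on $C_j$, then $L^{-1}T_jL=T_{\OO_{C_j}(-2)}$. Theorem \ref{surface}(iv) then gives $T_jLT_j=L(C_j)$. By induction,
\[
\OO_X(Z)=T_n\cdots T_2\,T_{\OO_{C_1}(-2)}\,T_1T_2\cdots T_n.
\]
Taking successive non-split extensions shows $T_n\cdots T_2(\OO_{C_1}(-2))=\omega_Z$. Hence
\[
\OO_X(Z)=T_0\cdot(T_n\cdots T_2T_1T_2\cdots T_n).
\]
The last factor is the positive lift of the $\iota$-invariant transposition $(1,n+1)$, so it is a product of elements $\Delta_J$.
\end{proof}

\section{Proof of Key Proposition}\label{sec:key}

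\subsection{Making the differential homogeneous}

Represent $E$ by a minimal complex of projective modules. Its underlying graded module is $U[[x,y]]$, where $U$ is a finitely generated graded projective $\Omega\rtimes G$-module. The differential of $E_0=E/xyE$ has the form
\[
\delta=\delta_0+\sum_{n\ge1}(x^na_n+y^nb_n).
\]
The complex $(U,\delta_0)=E|_{x=y=0}$ is minimal, so it has no non-zero acyclic summand.

Let $\fE$ be the graded algebra of endomorphisms of the graded module $E_0$, with differential $[\delta,-]$. It is the quotient of the endomorphism complex of $E$ by the non-zero-divisor $xy$. So (a) gives
\begin{equation}\label{rigid}
H^0(\fE)=\End(E)/(xy),\qquad H^1(\fE)=0.
\end{equation}
We will replace $\delta$ by conjugates $u^{-1}\delta u$, where $u\in\fE^0$ and $u\equiv1$ modulo $(x,y)$. This changes neither $(U,\delta_0)$ nor the isomorphism class of $E_0$.

Given a decomposition $U=\bigoplus U_\alpha$ of graded $\Omega\rtimes G$-modules, each element of $\fE$ is uniquely a formal sum of \emph{components} $U_\alpha\to wU_\beta$. Here $w$ is one of the monomials $1,x^n,y^n$. An element is \emph{constant} if only $w=1$ occurs.

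\begin{lemma}\label{gauge}
Let $\fA\subset\fE$ be a subalgebra defined by the vanishing of a set of components, with $1,\delta\in\fA$ and $H^1(\fA)=0$. Let $\partial$ be a derivation of $\fA$ that multiplies each component by a scalar depending only on $(\alpha,\beta,w)$, and that kills constants. Then there are $u\in\fA^0$ with $u\equiv1$ modulo $(x,y)$, and a linear combination $s$ of constant orthogonal idempotents of $\fA^0$, such that $\delta'=u^{-1}\delta u$ satisfies
\[
\partial\delta'+[s,\delta']=0.
\]
\end{lemma}

\begin{proof}
Applying $\partial$ to $\delta^2=0$ shows that $\partial\delta$ is a cocycle. Hence $\partial\delta=\delta h-h\delta$ for some $h\in\fA^0$.

Reducing coefficients modulo powers of the maximal ideal of $S$, and discarding monomials of high degree, presents $\fA$ as an inverse limit of finite-dimensional algebras on which $\partial$ acts. All spectral decompositions below are taken in these algebras and then passed to the limit.

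Let $h_0=s+\nu$ be the Jordan decomposition of the constant term of $h$. Thus $s$ is a finite linear combination of orthogonal idempotents, and $\nu$ is topologically nilpotent and commutes with $s$. Since $\partial s=0$, the derivation $\partial'=\partial+[s,-]$ is diagonalizable. Define
\[
\nabla(a)=\partial a+ha-as.
\]
A direct computation gives
\begin{equation}\label{leibniz}
\nabla(ab)=\nabla(a)b+a\,\partial'b,\qquad \nabla(\delta a)=\delta\,\nabla(a).
\end{equation}

Let $u$ be the projection of $1$ to the generalized kernel of $\nabla$. Modulo $(x,y)$ we have $\nabla^k(1)=\nu^k$, which tends to zero. So $u\equiv1$, and $u$ is a unit.

By the first identity in \eqref{leibniz}, left multiplication by $u$ maps each eigenspace of $\partial'$ into the generalized eigenspace of $\nabla$ with the same eigenvalue. This multiplication is bijective, so the generalized kernel of $\nabla$ is $u\ker\partial'$. By the second identity it contains $\delta u$. Therefore $\partial'(u^{-1}\delta u)=0$.
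\end{proof}

\subsection{The graph of a decomposition}

\begin{definition}
A \emph{pattern} consists of a decomposition $U=\bigoplus_{\alpha\in I}U_\alpha$ into non-zero graded modules, equivalence relations $\sim_x,\sim_y$ on $I$, and functions $p,q:I\to\CC$. We require $p$ to be injective on each $\sim_x$-class and $q$ to be injective on each $\sim_y$-class.

For $n\ge0$, a component $U_\alpha\to x^nU_\beta$ is \emph{allowed} if $\alpha\sim_x\beta$ and $p(\beta)-p(\alpha)=n$. Likewise $U_\alpha\to y^nU_\beta$ is allowed if $\alpha\sim_y\beta$ and $q(\beta)-q(\alpha)=n$. For $n=0$ both conditions mean $\alpha=\beta$. We require all non-zero components of $\delta$ to be allowed.

The \emph{graph} of a pattern is bipartite. Its vertices are the $\sim_x$-classes and the $\sim_y$-classes. Each $\alpha\in I$ is an edge joining the two classes that contain it.
\end{definition}

\begin{lemma}\label{forest}
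After conjugating $\delta$, there is a pattern whose graph is a forest.
\end{lemma}

\begin{proof}
\emph{Existence of a pattern.} Apply Lemma \ref{gauge} to $\fE$ and $\partial=x\,\partial/\partial x$, and replace $\delta$ by $\delta'$. Let $p$ be minus the eigenvalue of $s$. Then $a_n$ raises $p$ by $n$, while $\delta_0$ and the $b_n$ preserve $p$.

The subalgebra $\ker(\partial+[s,-])$ contains $\delta$ and is a direct summand of the complex $\fE$, so its $H^1$ vanishes. Apply Lemma \ref{gauge} to it with the derivation $y\,\partial/\partial y$. We obtain a decomposition of $U$ indexed by pairs $(p,q)$, for which $\delta_0$, $a_n$ and $b_n$ have degrees $(0,0)$, $(n,0)$ and $(0,n)$. This is a pattern, where $\sim_x$ is equality of $q$ and $\sim_y$ is equality of $p$.

\emph{A finest pattern.} The number of edges is bounded by the number of indecomposable summands of $U$. Among all patterns for all conjugates of $\delta$, choose one with the most edges and, subject to that, the most vertices.

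Let $\fA$ be the algebra of elements all of whose non-zero components are allowed. In a non-zero product of two components, both monomials are powers of the same variable, because $xy=0$. Hence the product of an allowed and a non-allowed component, in either order, is zero or not allowed. The projection $\fE\to\fA$ therefore commutes with $[\delta,-]$, and \eqref{rigid} gives $H^1(\fA)=0$.

\emph{Absence of cycles.} Suppose that an edge $\alpha$ lies on a cycle, possibly of length two. Let $\varepsilon:I\to\{0,1\}$ be the indicator function of $\alpha$. Let $\partial$ multiply an allowed component $U_\beta\to x^nU_\gamma$ by $\varepsilon(\gamma)-\varepsilon(\beta)$, and an allowed component $U_\beta\to y^nU_\gamma$ by $0$. The two rules agree on constants. Since $xy=0$, this defines a derivation of $\fA$.

Apply Lemma \ref{gauge}. The element $s$ preserves each $U_\beta$; let $U_{\beta,\lambda}$ be its non-zero eigenspaces there. These form a pattern for $\delta'$, with $p$ and $q$ inherited and with
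\begin{align*}
(\beta,\lambda)\sim_x(\gamma,\mu)&\iff\beta\sim_x\gamma\ \text{ and }\ \lambda+\varepsilon(\beta)=\mu+\varepsilon(\gamma),\\
(\beta,\lambda)\sim_y(\gamma,\mu)&\iff\beta\sim_y\gamma\ \text{ and }\ \lambda=\mu.
\end{align*}
The number of edges cannot increase, so $s$ has a single eigenvalue $\lambda(\beta)$ on each $U_\beta$. The number of vertices cannot increase either. So $\lambda+\varepsilon$ is constant on the original $\sim_x$-classes, and $\lambda$ is constant on the original $\sim_y$-classes.

Now follow the edges of the cycle, leaving $\alpha$ through its $\sim_x$-class. The value of $\lambda$ increases by $1$ at the first step. It is unchanged at every later step, including the return to $\alpha$ through its $\sim_y$-class. Thus $\lambda(\alpha)=\lambda(\alpha)+1$, a contradiction.
\end{proof}

\subsection{End of the proof}

Take a pattern as in Lemma \ref{forest}, and put $M_\alpha=(U_\alpha,\delta_0)$. None of these complexes is acyclic. The complex $E/yE$ is the direct sum of the subcomplexes
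\[
E_\xi=\bigoplus_{\alpha\in\xi}U_\alpha[[x]],
\]
where $\xi$ runs over the $\sim_x$-classes. Call $\xi$ \emph{essential} if $E_\xi[1/x]$ is not acyclic. By \eqref{rigid}, the endomorphism ring of $\bigoplus_\xi E_\xi[1/x]$ is $(\End(E)/(xy))[x^{-|G|}]$. So (b) allows at most one essential $\sim_x$-class. With the symmetric definition, there is at most one essential $\sim_y$-class.

If $\xi=\{\alpha\}$ is a leaf, then $E_\xi=M_\alpha[[x]]$, so $\xi$ is essential. The same holds on the $y$-side. Our forest is non-empty, has no isolated vertices, and has at most two leaves. It is therefore a path, and no interior vertex is essential.

Let $\xi=\{\alpha,\beta\}$ be an interior vertex, say a $\sim_x$-class. After interchanging $\alpha$ and $\beta$ if necessary, the differential of $E_\xi$ is $\delta_0+x^na_n$, where $a_n$ maps $U_\alpha$ to $U_\beta$ and kills $U_\beta$. Since $E_\xi[1/x]$ is acyclic, $a_n$ is a quasi-isomorphism from $M_\alpha[-1]$ to a twist of $M_\beta$ by a power of $\chi$. The same argument applies to $\sim_y$-classes. Following the path gives the asserted form of $E|_{x=y=0}=\bigoplus_\alpha M_\alpha$, with $\ell=|I|$.

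Finally, suppose that $\ell=1$. Then $\delta=\delta_0$, so $E'=(U,\delta_0)[[x,y]]$ and $E$ are isomorphic modulo $xy$. The module $\Ext^1(E',E)/(xy)$ embeds in $H^1(\fE)=0$, so $\Ext^1(E',E)=0$ by Nakayama's lemma. The isomorphism modulo $xy$ thus lifts to a morphism $E'\to E$. This morphism is an isomorphism, again by Nakayama's lemma. \qed

\end{document}
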